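\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\ff}{\mathbf f}
\newcommand{\n}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\ph}{\boldsymbol\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{On Leray's flux problem for hyperviscous flows in three-dimensional domains without symmetry}
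\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonhomogeneous boundary value problem for steady flows in a bounded three-dimensional domain when the dissipation controls more than $3/2$ derivatives. An example is the Navier--Stokes system with an arbitrarily small biharmonic term. We prove that a solution exists whenever the flux through every embedded torus vanishes. In some domains with several boundary components this holds for all data, with no symmetry or smallness. The proof extends Arnold's theorem on Bernoulli tori, in homological form, to Euler flows of class $W^{s,2}$, $s>3/2$. Without hyperviscosity the problem remains open, and we show that Bernoulli's law fails in the corresponding class $W^{1,2}$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain whose boundary has the components $\Gamma_0,\dots,\Gamma_N$, with $\Gamma_0$ the outer one. Our model problem is
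\begin{equation}\label{ns}
\begin{cases}
\mu\Delta^2\uu-\nu\Delta\uu+(\uu\cdot\nabla)\uu+\nabla p=\ff&\text{in }\Omega,\\
\dv\uu=0&\text{in }\Omega,\\
\uu=\mathbf a&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For $\mu=0$ this is the Navier--Stokes system. For $\mu>0$ it is the hyperviscous system \cite{Lions}, which also describes second-gradient fluids \cite{FG}, and one more boundary condition is imposed. Incompressibility requires
\begin{equation}\label{flux}
\sum_{j=0}^N\F_j=0,\qquad\text{where }\F_j=\int_{\Gamma_j}\mathbf a\cdot\n\,dS
\end{equation}
and $\n$ is the outer normal.

Leray \cite{Leray} obtained a solution for $\mu=0$ when every $\F_j$ is zero, that is, when the flux through every closed surface in $\Omega$ vanishes. Leray's problem asks whether \eqref{flux} is enough. The answer is affirmative for small fluxes \cite{Galdi} and, for most viscosities, near potential flows \cite{FM}. Amick \cite{Amick} treated arbitrary fluxes in plane domains with a mirror line meeting all boundary components. Korobkov, Pileckas and Russo solved the problem for all plane and axially symmetric flows \cite{KPR1,KPR2}; see \cite{Zhang} for rough data. Korobkov, Lyu and Weng \cite{KLW} solved it for helical flows.

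These results for arbitrary fluxes reduce the flow to two variables. The proofs in \cite{KPR2,KLW} also use a differential inequality for the total head pressure, which is lost when $\mu>0$. Hyperviscosity does not give an energy estimate in its place, because the dissipation and the work of the fluxes are both quadratic in $\uu$. We know of no existence theorem for $\mu>0$ and arbitrary fluxes without symmetry.

We shall replace symmetry by a topological condition. The precise form of the dissipation plays no role, so we state the problem abstractly. Let $C^\infty_{0,\sigma}(\Omega)$ be the space of smooth compactly supported solenoidal fields, and let $H(\Omega)$ be its closure in $W^{1,2}(\Omega)$. Assume the following.
\begin{enumerate}
\item[$(H_0)$] $V$ is a Hilbert space with $C^\infty_{0,\sigma}(\Omega)\subset V\subset H(\Omega)$, continuously embedded in $W^{s,2}(\Omega)$ for some $s>3/2$. The bilinear form $B$ is bounded on $V$, and $B(\w,\w)\ge c_0\|\w\|_V^2$ with $c_0>0$.
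\item[$(H_1)$] $\A\in W^{1,2}(\Omega)$ is solenoidal with trace $\mathbf a$, and $\ff\in V^*$.
\end{enumerate}
A \emph{weak solution} is a field $\uu=\A+\w$ with $\w\in V$ and
\begin{equation}\label{weak}
B(\w,\ph)+\int_\Omega(\uu\cdot\nabla)\uu\cdot\ph\,dx=\langle\ff,\ph\rangle\qquad\forall\ph\in V.
\end{equation}
Problem \eqref{ns} has this form for every $\mu>0$ and $\nu\ge0$. One takes $\A\in W^{2,2}(\Omega)$, lets $V$ be the closure of $C^\infty_{0,\sigma}(\Omega)$ in $W^{2,2}(\Omega)$, puts $B(\w,\ph)=\int_\Omega(\mu\Delta\w\cdot\Delta\ph+\nu\nabla\w\cdot\nabla\ph)\,dx$, and absorbs the terms linear in $\A$ into $\ff$. The second boundary condition is then $\partial_\n\uu=\partial_\n\A$. Variable coefficients and the fractional dissipation $(-\Delta)^s$, $s>3/2$, are covered as well.

\begin{theorem}\label{main}
Let $(H_0)$ and $(H_1)$ hold, together with one of the following conditions.
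\begin{enumerate}
\item[$(T)$] The flux of $\A$ through every smooth embedded torus in $\Omega$ is zero.
\item[$(S)$] $\Omega$, $V$, $B$, $\A$ and $\ff$ are invariant under the rotation by $2\pi/n$, for some $n\ge2$, about a line that meets every $\Gamma_j$.
\end{enumerate}
Then \eqref{weak} has a solution. Under $(T)$ the set of all solutions is bounded in $\A+V$.
\end{theorem}

\begin{remark}
Condition $(T)$ is Leray's condition with tori in place of all closed surfaces, and it allows arbitrarily large fluxes. Suppose that $\Omega$ is diffeomorphic to $S\times(0,1)$, where $S$ is a closed surface of genus at least two. Every map from a torus to $S$ has degree zero, so $(T)$ holds for \emph{all} data satisfying \eqref{flux}. Another example is a container with two bodies whose linking form has rank at least two, with $\F_1=-\F_2$ arbitrary. No torus separates these bodies, since the inside of an embedded torus has first Betti number one. Condition $(S)$ is a spatial analogue of Amick's, and it applies to the spherical shell.
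\end{remark}

\begin{remark}
The boundedness assertion can fail without $(T)$. Gavrilov \cite{Gavrilov} constructed a smooth steady Euler flow $\w_0$, supported in a toroidal shell, with different constant pressures on the two sides. Let $\Omega$ be a large ball minus a small ball in the inner solid torus. Then $\A$ can be chosen so that the functional $\ell(\ph)=-\int_\Omega((\A\cdot\nabla)\w_0+(\w_0\cdot\nabla)\A)\cdot\ph\,dx$ has $\ell(\w_0)>0$. If $\Pi$ is the orthogonal projection of $V$ onto $\w_0^\perp$, the form $B(\w,\ph)=\ell(\w)\ell(\ph)/\ell(\w_0)+(\Pi\w,\Pi\ph)_V$ satisfies $(H_0)$. For $\ff=(\A\cdot\nabla)\A$, every field $\A+t\w_0$, $t\in\R$, solves \eqref{weak}.
\end{remark}

Leray's contradiction argument reduces Theorem \ref{main} to a statement about the Euler system
\begin{equation}\label{euler}
(\w\cdot\nabla)\w+\nabla p=0,\qquad\dv\w=0,
\end{equation}
and its total head pressure $\Phi=p+\frac12|\w|^2$. Arnold \cite{Arnold} observed that the compact regular levels of $\Phi$ are tori when the flow is smooth; see \cite{CMP,CV} for later work. In three variables, however, the Morse--Sard theorem needs three derivatives \cite{BKK}, while our $\Phi$ is only of class $W^{s,2}$. Moreover, $\w$ need not be Lipschitz, so its streamlines need not be unique. The following theorem is the main work of the paper.

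\begin{theorem}\label{arnold}
Let $\Omega\subset\R^3$ be open, and let $\w\in W^{s,2}_\loc(\Omega)$, $s>3/2$, solve \eqref{euler}. Then $\w$ and $\Phi$ are continuous, and the following assertions hold.
\begin{enumerate}
\item[(i)] The set $\Phi(\{\w=0\})$ has measure zero.
\item[(ii)] $\Phi$ is constant along every $C^1$ curve $\gamma$ with $\dot\gamma\ne0$ and $\w\times\dot\gamma=0$.
\item[(iii)] Let $t_-<t_+$, and let $K=\{t_-\le\Phi\le t_+\}$ be compact. Then $\{t_-<\Phi<t_+\}$ contains a finite, possibly empty, family of disjoint smooth oriented tori $T_i$ such that
\begin{equation}\label{tori}
\frac1{t_+-t_-}\int_K\U\cdot\nabla\Phi\,dx=\sum_i\int_{T_i}\U\cdot\n\,dS
\end{equation}
for every solenoidal $\U\in W^{1,2}_\loc(\Omega)$.
\end{enumerate}
\end{theorem}

To prove (iii) we subtract from $\w$ the field induced by the vorticity in a thin band of levels. The remainder is a closed form, positive on $\w$, and it yields a cross-section of the flow by Tischler's argument \cite{Tischler}. That argument was applied to smooth Bernoulli levels in \cite{CMP}. We then follow curves on the cross-section for one return and close up the resulting cylinders into tori.

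We do not solve Leray's problem for $\mu=0$, which corresponds to $s=1$. There the argument shows only that, under $(T)$, Leray's limiting flow cannot lie in $W^{s,2}(\Omega)$ for any $s>3/2$. Our last result shows that some extra regularity is needed for Bernoulli's law.

\begin{theorem}\label{example}
For every $n\ge2$ there are $s>1$ and a continuous solution $\w\in W^{s,2}_\loc(\R^3)$ of \eqref{euler}, invariant under the reflections in the planes $\theta\in\frac\pi n\Z$ through the $x_3$-axis, such that
\[
\w=0\quad\text{and}\quad\Phi=-x_3\qquad\text{on the $x_3$-axis}.
\]
Any given $s<7/6$ is attained for all large $n$.
\end{theorem}

Thus (i) and (ii) fail for $s<7/6$. The flow $\w+\ee_3$ even has a streamline without stagnation points along which $\Phi$ is strictly monotone. The example satisfies no boundary condition, so it does not disprove Theorem \ref{main} for $s=1$.

Section 2 collects the analytic and topological tools. Section 3 proves Theorems \ref{main} and \ref{arnold}, and Section 4 proves Theorem \ref{example}.

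\section{Preliminaries}

We always use continuous representatives. For a matrix $L$, $|L|$ is the largest modulus of an entry. For a cube $Q$ we write $\|g\|_{q,Q}=(|Q|^{-1}\int_Q|g|^q)^{1/q}$. We may assume that $3/2<s<2$, and we put
\[
\sigma=s-1\in(1/2,1),\qquad q=\frac6{3-2\sigma}>3 .
\]

\subsection{Sobolev functions on small cubes}

Let $\w\in W^{s,2}(\R^3)$ be a vector field with compact support. Constants may depend on $s$ and $\w$. For a cube $Q$ of side $\ell$, let $L_Q$ be the mean of the Jacobi matrix $\nabla\w$ over $Q$, and let
\[
\delta_Q=\ell^{\,s-3/2}[\nabla\w]_{\sigma,Q},\qquad
[g]_{\sigma,Q}^2=\int_Q\!\int_Q\frac{|g(x)-g(y)|^2}{|x-y|^{3+2\sigma}}\,dx\,dy .
\]
The fractional Sobolev--Poincar\'e inequality and Morrey's inequality give
\begin{equation}\label{cube}
\|\nabla\w-L_Q\|_{q,Q}\le C\delta_Q/\ell,\qquad
|\w(y)-\w(x)-L_Q(y-x)|\le C\delta_Q\quad(x,y\in Q).
\end{equation}
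For a family of cubes of side $\ell$ with bounded overlap we have
\begin{equation}\label{sum}
\sum\delta_Q^2\le C\ell^{\,2s-3}.
\end{equation}

For $0<\e<1$, divide $\R^3$ into a grid of cubes of side $\e$. Keep the cubes that contain a zero of $\w$, and dilate each by the factor $5$ about its centre. Call the resulting family $\mathcal Q_\e$.

\begin{lemma}\label{zeros}
We have $\sum_{Q\in\mathcal Q_\e}\e^2|L_Q|^2\le C$, with $C$ independent of $\e$.
\end{lemma}

\begin{proof}
First let $F\in W^{s,2}(\R)$ have zeros $\tau_1<\dots<\tau_l$ in a fixed bounded interval. By Rolle's theorem $F'$ vanishes somewhere in $I_k=(\tau_k,\tau_{k+1})$. Hence
\[
|F'(\tau_k)|\le\osc_{I_k}F'\le C|I_k|^{\sigma-1/2}[F']_{\sigma,I_k}\qquad(k<l),
\]
where the seminorm is the one-dimensional one. Since also $|F'(\tau_l)|\le C\|F\|_{W^{s,2}}$,
\begin{equation}\label{oneD}
\sum_k|F'(\tau_k)|^2\le C\|F\|^2_{W^{s,2}(\R)} .
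\end{equation}

Let $C_0$ be a large constant. By \eqref{sum}, the cubes with $\e|L_Q|\le C_0\delta_Q$ contribute a bounded amount. Consider any other $Q\in\mathcal Q_\e$, and choose $i,j$ so that $L=L_Q$ satisfies $|L|=|L_{ij}|$. Let $z$ be the centre of $Q$, and let $x$ be a zero of $\w$ in the original grid cube. Slide that grid cube in the direction $\ee_j$, and let $F(\tau)$ be the mean of $w_i$ over it when its centre has $j$-th coordinate $\tau$. The function $F$ depends only on $i$ and on the row of the grid.

For $|\tau-z_j|\le2\e$ the moving cube lies in $Q$, so \eqref{cube} gives
\[
F(\tau)=L_{ij}(\tau-z_j)+(L(z-x))_i+O(\delta_Q),\qquad F'(\tau)=L_{ij}+O(\delta_Q/\e).
\]
Here $|(L(z-x))_i|\le\frac32\e|L|$. If $C_0$ is large, $F$ therefore has a zero within $2\e$ of $z_j$, at which $|F'|\ge|L|/2$. Each zero is used by at most five cubes of the row. By \eqref{oneD}, the sum of $|L_Q|^2$ over these cubes of one row is at most $C\|F\|_{W^{s,2}}^2$.

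Finally, by Jensen's inequality, $\e^2\|F\|^2_{W^{s,2}}$ is at most the integral, over the cross-section of the row, of the squared $W^{s,2}(\R)$ norms of $w_i$ on lines parallel to $\ee_j$. Summing over the rows and over $i,j$ gives at most $C\|\w\|^2_{W^{s,2}(\R^3)}$.
\end{proof}

\subsection{Curves and surfaces}

The next lemma is a form of the standard bound on the number of disjoint essential curves in a surface. Here $\chi$ is the Euler characteristic.

\begin{lemma}\label{annuli}
Let $\Sigma$ be a compact oriented surface without closed components, and let $m$ exceed the sum of $|\chi|$ over its components. Let $t_0<\dots<t_m$ be regular values of a smooth function $\Psi$ on $\Sigma$, with $\Psi(\partial\Sigma)\cap[t_0,t_m]=\emptyset$. Then for some $k\in\{1,\dots,m\}$ each component of $Y_k=\{t_{k-1}\le\Psi\le t_k\}$ is contained in a disc or an annulus embedded in $\inter\Sigma$.
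\end{lemma}

\begin{proof}
The sets $\{\Psi=t_k\}$ consist of disjoint circles. Call a circle trivial if it bounds a disc in $\Sigma$, and cut $\Sigma$ along the nontrivial ones. No piece is a disc, unless it is a whole component of $\Sigma$. So in every other component all pieces have $\chi\le0$. By additivity, fewer than $m$ pieces have $\chi<0$.

Let $Y$ be a component of some $Y_k$ that is not contained in a disc. Each trivial circle of $\partial Y$ bounds a disc on the side away from $Y$. Adding these discs to $Y$, we obtain one of the pieces, say $\widehat Y$. It has nonempty boundary and is not a disc. Different such $Y$ give different pieces, because any other component lying in $\widehat Y$ lies in one of the added discs. Hence for some $k$ all these pieces have $\chi=0$, and they are annuli.
\end{proof}

We also use the following case of Gabai's theorem that the singular and the embedded Thurston norms are equal.

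\begin{theorem}[{\cite[Corollary 6.18]{Gabai}}]\label{gabai}
Let $M$ be a compact oriented three-manifold. If a class in $H_2(M;\Z)$ is represented by a continuous map from a finite union of spheres and tori, then it is represented by a finite union of disjoint smooth embedded spheres and tori.
\end{theorem}

A small trivial handle turns a sphere into a torus and does not change its class. So the embedded representative may be taken to consist of tori.

\section{Proof of Theorems \ref{main} and \ref{arnold}}

\subsection{Contradiction argument}

By the Lax--Milgram theorem, the identity
\[
B(\mathcal T\w,\ph)=\langle\ff,\ph\rangle-\int_\Omega\bigl((\A+\w)\cdot\nabla\bigr)(\A+\w)\cdot\ph\,dx\qquad\forall\ph\in V
\]
defines a map $\mathcal T:V\to V$. Its fixed points give the solutions of \eqref{weak}. It is continuous and compact, since $V$ embeds compactly in $W^{1,2}(\Omega)$. Under $(S)$ it preserves the subspace of invariant fields, and we restrict it to that subspace. By the Leray--Schauder theorem, it suffices to bound the solutions of
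\begin{equation}\label{homotopy}
\w=\lambda\mathcal T\w,\qquad0\le\lambda\le1 .
\end{equation}

\begin{lemma}\label{limit}
Suppose that the solutions of \eqref{homotopy} are unbounded in $V$. Then \eqref{euler} has a solution $\w\in W^{s,2}(\Omega)\cap H(\Omega)$, invariant in case $(S)$, such that $\Phi\in C(\overline\Omega)$, $\Phi$ equals a constant $p_j$ on each $\Gamma_j$, and
\begin{equation}\label{work}
\sum_{j=0}^Np_j\F_j<0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\w_k=\lambda_k\mathcal T\w_k$ and $J_k=\|\w_k\|_V\to\infty$. Along a subsequence, $\lambda_k\to\lambda_0$, and $\w_k/J_k$ converges to some $\w$ weakly in $V$ and strongly in $W^{1,2}(\Omega)$. Testing with $\w_k$, we get
\[
c_0J_k^2\le B(\w_k,\w_k)=\lambda_k\int_\Omega(\w_k\cdot\nabla)\w_k\cdot\A\,dx+O(J_k).
\]
Therefore
\begin{equation}\label{positive}
\lambda_0\int_\Omega(\w\cdot\nabla)\w\cdot\A\,dx\ge c_0,
\end{equation}
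and in particular $\lambda_0>0$. Now test with a fixed $\ph\in C^\infty_{0,\sigma}(\Omega)$ and divide by $J_k^2$. In the limit, $\int_\Omega(\w\cdot\nabla)\w\cdot\ph\,dx=0$. So \eqref{euler} holds for some $p$.

Since $\w\in W^{1,q}(\Omega)\subset C(\overline\Omega)$, we have $p\in W^{1,q}(\Omega)\subset C(\overline\Omega)$. The pressure of an Euler flow in $H(\Omega)$ is constant on each boundary component; see \cite[Lemma 4]{KP} and \cite[Theorem 2.2]{Amick}. Hence $\Phi=p=p_j$ on $\Gamma_j$. The integral in \eqref{positive} equals $-\int_\Omega\A\cdot\nabla p\,dx=-\sum p_j\F_j$, which proves \eqref{work}.
\end{proof}

\subsection{Euler equations}

In this subsection $\Omega$ and $\w$ are as in Theorem \ref{arnold}. The functions $\w$, $p$, $\Phi$ belong to $W^{1,q}_\loc(\Omega)$ and are continuous. With $\om=\curl\w$, we have almost everywhere
\begin{equation}\label{lamb}
\nabla\Phi=\w\times\om,\qquad\w\cdot\nabla\Phi=\om\cdot\nabla\Phi=0 .
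\end{equation}
When we work near a compact subset of $\Omega$, we apply Section 2.1 to $\w$ multiplied by a cutoff function that equals one there.

\begin{lemma}\label{sard}
Assertion (i) of Theorem \ref{arnold} holds.
\end{lemma}

\begin{proof}
Let $Z$ be a compact set of zeros of $\w$. Since $\Phi=p$ on $Z$, it suffices to show that $p(Z)$ has measure zero. Let $\e$ be small, and let $Q\in\mathcal Q_\e$ contain a point $x\in Z$. Write
\[
L=L_Q,\qquad\delta=\delta_Q,\qquad\kappa_Q=\delta(\e|L|+\delta),\qquad\w(z)=L(z-x)+\mathbf r(z).
\]
Then \eqref{euler} becomes
\[
\nabla p=-L^2(z-x)-\mathbf E,\qquad\mathbf E=L\mathbf r+(\nabla\mathbf r)\w,
\]
and \eqref{cube} gives $\|\mathbf E\|_{q,Q}\le C\kappa_Q/\e$. Let $L_a$ be the antisymmetric part of $L^2$, and put $\tilde p=p+\frac12(z-x)\cdot L^2(z-x)$. Then
\[
\nabla\tilde p=-L_a(z-x)-\mathbf E .
\]
Let $z_Q$ be the centre of $Q$, and fix a nonzero function $\zeta\ge0$ in $C_0^\infty(0,1)$. The field $\zeta(|z-z_Q|/\e)L_a(z-z_Q)$ is solenoidal, has mean zero, and is supported in $Q$. Testing the last identity with it gives $\e|L_a|\le C\|\mathbf E\|_{q,Q}$. Thus $\|\nabla\tilde p\|_{q,Q}\le C\kappa_Q/\e$, and by Morrey's inequality $\osc_Q\tilde p\le C\kappa_Q$.

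If $y\in Z\cap Q$, then $|L(y-x)|=|\mathbf r(y)|\le C\delta$. Hence $|(y-x)\cdot L^2(y-x)|\le C\e|L|\delta$. It follows that $p(Z\cap Q)$ has diameter at most $C\kappa_Q$. By the Cauchy--Schwarz inequality, \eqref{sum} and Lemma \ref{zeros},
\[
|p(Z)|\le C\sum_{Q\in\mathcal Q_\e}\delta_Q(\e|L_Q|+\delta_Q)\le C\e^{s-3/2}\to0\qquad(\e\to0).\qedhere
\]
\end{proof}

\begin{lemma}\label{bernoulli}
Assertion (ii) of Theorem \ref{arnold} holds.
\end{lemma}

\begin{proof}
Consider first a short arc on which $\w\ne0$. After a rotation we may parametrize it by $x_3$, so that $\dot\gamma=\w/w_3$, $|\dot\gamma|\le2$, and $|w_3|$ is bounded below. Let $\Phi_\e=\rho_\e*\Phi$, where $\rho_\e$ is a standard mollifier supported in the ball of radius $\e$. By \eqref{lamb} we have the commutator identity of \cite{DL},
\[
\w(x)\cdot\nabla\Phi_\e(x)=\int\rho_\e(x-y)\bigl(\w(x)-\w(y)\bigr)\cdot\nabla\Phi(y)\,dy .
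\]
Divide the arc into parts of height at most $\e$, with initial points at heights $\e$ apart. Let $Q_k$ be the coordinate cube of side $8\e$ centred at the initial point of the $k$-th part. Since $|\nabla\Phi|\le C|\nabla\w|$, \eqref{cube} gives
\[
|\w\cdot\nabla\Phi_\e|\le C\e^{-1}(\e|L_{Q_k}|+\delta_{Q_k})^2
\]
on that part. The variation of $\Phi_\e$ along the arc is therefore at most
\[
C\sum_k\bigl(\e^2|L_{Q_k}|^2+\delta_{Q_k}^2\bigr)\le\frac C\e\int_{\bigcup Q_k}|\nabla\w|^2\,dx+C\e^{2s-3}.
\]
Every horizontal section of $\bigcup Q_k$ has area at most $C\e^2$. H\"older's inequality and the embedding $W^{\sigma,2}(\R^2)\subset L^{2/(1-\sigma)}(\R^2)$ give
\[
\int_{\bigcup Q_k}|\nabla\w|^2\,dx\le C\e^{2\sigma}\int_\R\|\nabla\w(\cdot,x_3)\|^2_{W^{\sigma,2}(\R^2)}\,dx_3\le C\e^{2s-2}.
\]
So the variation is $O(\e^{2s-3})$. Letting $\e\to0$, we see that $\Phi$ is constant on the arc.

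On a general curve, $\Phi$ thus takes only countably many values at the points where $\w\ne0$. By Lemma \ref{sard} its whole range on the curve has measure zero. This range is an interval, so it is a point.
\end{proof}

Now let $K$ be as in assertion (iii). By Lemma \ref{sard} we can choose a value in $(t_-,t_+)$ whose level set contains no zero of $\w$ and has volume zero. After adding a constant to $p$, we assume that this value is $0$. The sets $\{|\Phi|\le t\}$ are compact for small $t$ and shrink to $\{\Phi=0\}$. If that level is empty, so are the surfaces constructed below.

\begin{lemma}\label{section}
There are a smooth compact three-manifold $M\subset\{t_-<\Phi<t_+\}$ with $\{\Phi=0\}\subset\inter M$, and a smooth map $\pi:M\to\R/\Z$, such that $d\pi(\w)>0$ on $M$.
\end{lemma}

\begin{proof}
There is $c>0$ such that $|\w|\ge c$ on $\{|\Phi|\le2t\}$ for all small $t$. Let $\zeta\in C_0^\infty(-2t,2t)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-t,t]$. By \eqref{lamb} and $\dv\om=0$, the compactly supported field $\zeta(\Phi)\om\in L^q(\R^3)$ is solenoidal. Its Biot--Savart field
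\[
\mathbf b=\curl(-\Delta)^{-1}\bigl(\zeta(\Phi)\om\bigr)
\]
therefore satisfies $\curl\mathbf b=\zeta(\Phi)\om$. Since $q>3$, the field $\mathbf b$ is continuous, and
\[
\|\mathbf b\|_{L^\infty}\le C\|\om\|_{L^q(\{|\Phi|\le2t\})}\to0\qquad(t\to0),
\]
because $\{\Phi=0\}$ has volume zero. Fix $t$ with $\|\mathbf b\|_{L^\infty}<c/2$. In the open set $\{|\Phi|<t\}$ we then have
\[
\curl(\w-\mathbf b)=0,\qquad(\w-\mathbf b)\cdot\w>0 .
\]
Choose $M$ inside this set. Mollifying $\w-\mathbf b$, we obtain a smooth closed $1$-form on $M$ that is positive on $\w$. The space $H^1(M;\R)$ is spanned by finitely many integral classes. So a uniformly small closed perturbation of this form has rational periods and is still positive on $\w$. A positive multiple of it has integer periods and equals $d\pi$ for some $\pi:M\to\R/\Z$.
\end{proof}

The map $\pi$ is a submersion. By Sard's theorem and the coarea formula, we may assume that $0$ is a regular value of $\pi|_{\partial M}$ and that $\pi^{-1}(0)\cap\{\Phi=0\}$ has area zero. From each closed component of $\pi^{-1}(0)$, remove an open disc whose closure misses $\{\Phi=0\}$. We obtain a compact oriented surface $\Sigma$ without closed components. Fix $d>0$ so small that the compact set $\{|\Phi|\le4d\}$ lies in $\inter M$ and misses both $\partial\Sigma$ and the removed discs.

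\begin{lemma}\label{flow}
For every $\eta\in(0,d)$ there is a smooth field $\vv$ on $M$, with $d\pi(\vv)=1$, whose flow $X_\tau$ is defined on $\{|\Phi|\le3d\}$ for $|\tau|\le1$ and satisfies $|\Phi\circ X_\tau-\Phi|<\eta$ there.
\end{lemma}

\begin{proof}
Choose smooth fields $\vv_k$ with $d\pi(\vv_k)=1$ that converge uniformly to $\w/d\pi(\w)$. Suppose that none of them has the property. Then each $\vv_k$ has a trajectory of duration at most one, lying in $\{|\Phi|\le4d\}$, along which $\Phi$ changes by exactly $\eta$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a trajectory of $\w/d\pi(\w)$ along which $\Phi$ changes by $\eta$. This contradicts Lemma \ref{bernoulli}.
\end{proof}

\begin{lemma}\label{toruslemma}
Assertion (iii) of Theorem \ref{arnold} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a level.} Let $m$ be as in Lemma \ref{annuli}, and put $\eta=d/(10m)$. Note that $\Sigma$ and $m$ were fixed before $\eta$. Take $\vv$ from Lemma \ref{flow}, and a smooth function $\Psi$ with $|\Psi-\Phi|<\eta$ on $M$. Then
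\begin{equation}\label{drift}
|\Psi\circ X_\tau-\Psi|<3\eta\qquad\text{on }\{|\Phi|\le3d\},\quad|\tau|\le1 .
\end{equation}
Choose regular values $t_0<\dots<t_m$ of $\Psi|_\Sigma$ in $(-d,d)$ with gaps larger than $10\eta$. Since $|\Psi|>3d$ on $\partial\Sigma$, Lemma \ref{annuli} applies and provides a surface $Y_k$. Choose a regular value $t_*\in(t_{k-1}+4\eta,t_k-4\eta)$, and set
\[
c=\Sigma\cap\{\Psi=t_*\},\qquad c'=X_1(c).
\]
Each of these sets is a finite union of disjoint smooth circles. Both lie in $\inter Y_k$, by $d\pi(\vv)=1$ and \eqref{drift}.

\emph{Step 2: a cycle separating the levels.} On $O=\{|\Phi|<3d\}$ let $\tau(x)\in[0,1)$ represent $\pi(x)$, and define
\[
\widetilde\Psi(x)=\Psi\bigl(X_{-\tau(x)}(x)\bigr),\qquad G=\{x\in O:\widetilde\Psi(x)>t_*\}\cup\{\Phi\ge3d\}.
\]
Since $|\widetilde\Psi-\Phi|<2\eta$, the set $G$ contains $\{\Phi\ge2d\}$ and misses $\{\Phi\le-2d\}$.

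On $O\setminus\Sigma$ the function $\widetilde\Psi$ is smooth, and $t_*$ is a regular value. Its level set there is the union of the cylinders $\{X_\tau(y):y\in c,\ 0<\tau<1\}$. The one-sided limits of $\widetilde\Psi$ on $\Sigma\cap O$ are $\Psi$ and $\Psi\circ X_{-1}$. Hence the indicator function $1_G$ jumps across $\Sigma$ by
\[
1_{\{\Psi>t_*\}}-1_{\{\Psi\circ X_{-1}>t_*\}} .
\]
By \eqref{drift}, this jump has compact support in $\inter Y_k$. The boundary of $G$ in $\Omega$, taken as a current with the normal pointing into $G$, is thus
\[
\mathcal C+\mathcal E .
\]
Here $\mathcal C$ is the sum of the oriented cylinders, and $\mathcal E$ is integration over $\Sigma$ with an integer density compactly supported in $\inter Y_k$. As a boundary has no boundary, $\partial\mathcal C=-\partial\mathcal E$.

\emph{Step 3: closing the cylinders.} The ends of the cylinders are the circles of $c$ and $c'$, oriented as parts of $\partial\mathcal C$. By Step 2, the ends lying in a component $Y$ of $Y_k$ together bound in $Y$. If $Y$ lies in a disc, each of them is contractible in $\Sigma$. Otherwise $Y$ lies in an annulus. In the annulus each end is a simple closed curve, so it has degree $0$ or $\pm1$, and the degrees add up to zero.

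Cap each contractible end by a disc in $\Sigma$. Group the other ends in each $Y$ into pairs of opposite degree, and join each pair by a smooth homotopy in the annulus. This gives a piecewise smooth map into $M$ from a closed oriented surface made of cylinders and discs. Such a surface is a union of spheres and tori.

The image current of this map is $\mathcal C+\mathcal E'$, where $\mathcal E'$ is given by an integer density compactly supported in $\inter\Sigma$, and $\partial\mathcal E'=-\partial\mathcal C=\partial\mathcal E$. So the density of $\mathcal E-\mathcal E'$ is constant on each component of $\Sigma$. It vanishes near $\partial\Sigma$, and $\Sigma$ has no closed component. Hence $\mathcal E'=\mathcal E$. By Theorem \ref{gabai}, $\mathcal C+\mathcal E$ is homologous in $M$ to a union of disjoint smooth oriented tori $T_i$.

\emph{Step 4: the flux identity.} Let $h$ equal $0$ on $(-\infty,t_-]$, equal $1$ on $[t_+,\infty)$, and be linear in between. The function $1_G-h(\Phi)$ is supported in the compact set $K$. If $\U$ is smooth and solenoidal near $K$, it follows that $\int\U\cdot\nabla h(\Phi)\,dx$ equals the flux of $\U$ through $\mathcal C+\mathcal E$. By Step 3 this is the flux through $\bigcup T_i$, which is \eqref{tori}. For solenoidal $\U\in W^{1,2}_\loc(\Omega)$ the identity follows by mollification.
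\end{proof}

Lemmas \ref{sard}, \ref{bernoulli} and \ref{toruslemma} prove Theorem \ref{arnold}.

\subsection{Obtaining a contradiction}

We return to the setting of Theorem \ref{main}, and let $\w$, $\Phi$, $p_j$ be given by Lemma \ref{limit}.

\subsubsection{Case $(T)$}

Let $t$ differ from all $p_j$, and choose an interval $[t_-,t_+]$ around $t$ that contains none of them. Since $\Phi\in C(\overline\Omega)$, the set $\{t_-\le\Phi\le t_+\}$ is a compact subset of $\Omega$. With $h$ as above, $h(\Phi)$ equals one on the components with $p_j>t$ and zero on the others. The divergence theorem, \eqref{tori} and $(T)$ give
\[
\sum_{j:\,p_j>t}\F_j=\int_\Omega\A\cdot\nabla h(\Phi)\,dx=\sum_i\int_{T_i}\A\cdot\n\,dS=0 .
\]
Integrating over $t>p_*=\min_jp_j$ and using \eqref{flux}, we obtain
\[
\sum_jp_j\F_j=\sum_j(p_j-p_*)\F_j=\int_{p_*}^\infty\sum_{j:\,p_j>t}\F_j\,dt=0 .
\]
This contradicts \eqref{work}.

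\subsubsection{Case $(S)$}

Extend $\Phi$ continuously to $\R^3$ by the value $p_j$ on the complementary region bounded by $\Gamma_j$. On the axis of rotation the invariant field $\w$ is parallel to the axis. By Lemma \ref{bernoulli}, $\Phi$ is constant on each open segment of the axis lying in $\Omega$. So $\Phi$ takes only countably many values on the whole axis, and it is constant there. The axis meets every $\Gamma_j$, so all $p_j$ are equal. Now \eqref{flux} contradicts \eqref{work}.

\begin{proof}[Proof of Theorem \ref{main}]
In both cases the conclusion of Lemma \ref{limit} is impossible. Hence the solutions of \eqref{homotopy} are bounded, and the Leray--Schauder theorem gives a solution of \eqref{weak}. In case $(T)$, the bound at $\lambda=1$ applies to all solutions.
\end{proof}

\section{Proof of Theorem \ref{example}}

We take a homogeneous plane flow of the kind classified by Luo and Shvydkoy \cite{LS} and add an axial velocity driven by a constant pressure gradient. In general the axial velocity is too singular on the separatrices; a related singularity is known for sheared magnetic fields with an X-point \cite{VP}. We remove the leading singularity by the choice of the degree of homogeneity.

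\subsection{Choice of parameters}

Fix $n\ge2$ and put $\Theta=\pi/n$. For $\beta\in[\frac12,\frac23]$ and $\kappa\in[0,1]$ define
\[
\gamma=1-\beta,\qquad\lambda=\frac2{2-\beta},\qquad\alpha=\lambda-1,\qquad
D(\xi)=1-\xi^\beta+\kappa^2(\xi^\beta-\xi^2).
\]
Then $\lambda\beta=2\alpha$, $\lambda\gamma=1-\alpha$ and $\frac13\le\alpha\le\frac12$. The quantity $\frac{2\kappa}\lambda\int_0^1D^{-1/2}\,d\xi$ is continuous in $(\beta,\kappa)$. It increases strictly with $\kappa$, from $0$ to $\pi/\lambda\ge2\pi/3$. So the equation
\begin{equation}\label{angle}
\frac{2\kappa}\lambda\int_0^1D^{-1/2}\,d\xi=\Theta
\end{equation}
has a unique solution $\kappa=\kappa_n(\beta)\in(0,1)$, which is continuous in $\beta$. Since $D\le1$, we have $\kappa_n\le3\pi/(4n)$.

For $\beta>\frac12$ consider the continuous function
\[
I(\beta,\kappa)=\int_0^1\xi^{-1-\gamma}\bigl(D^{-1/2}-1\bigr)\,d\xi-\frac1\gamma .
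\]

\begin{lemma}\label{root}
There is $\beta_n\in(\frac12,\frac23)$ with $I(\beta_n,\kappa_n(\beta_n))=0$. These numbers can be chosen so that $\beta_n\to\frac23$ as $n\to\infty$.
\end{lemma}

\begin{proof}
With $y=\xi^\beta$ and $a=\gamma/\beta$,
\[
\beta I(\beta,0)=\int_0^1y^{-1-a}\bigl((1-y)^{-1/2}-1\bigr)\,dy-\frac1a .
\]
The right side increases strictly with $a$. It vanishes at $a=\frac12$, where the integrand has the primitive $2y^{-1/2}(1-\sqrt{1-y})$. Thus $I(\frac23,0)=0$, and $I(\beta,0)>0$ for $\beta<\frac23$. Since $I$ decreases strictly with $\kappa$, we have $I(\frac23,\kappa_n(\frac23))<0$.

On the other hand, $D^{-1/2}-1\ge\frac12(1-\kappa^2)\xi^\beta$, so
\[
I(\beta,\kappa_n(\beta))\ge\frac{1-\kappa_n(\beta)^2}{2(2\beta-1)}-\frac1\gamma\to+\infty\qquad(\beta\downarrow\tfrac12).
\]
This gives a root. For fixed $\beta\in(\frac12,\frac23)$ we have $I(\beta,\kappa_n(\beta))\to I(\beta,0)>0$ as $n\to\infty$. So for large $n$ there is a root in $(\beta,\frac23)$.
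\end{proof}

\subsection{The flow}

Put $\beta=\beta_n$ and $\kappa=\kappa_n(\beta_n)$. By \eqref{angle}, the formulas
\[
\theta=\frac\kappa\lambda\int_0^{\xi}D(\zeta)^{-1/2}\,d\zeta,\qquad f=\frac\kappa\lambda\,\xi,\qquad0\le\xi\le1,
\]
define $f(\theta)$ on $[0,\Theta/2]$, with $f'=\sqrt{D(\xi)}$. Extend $f$ evenly about $\Theta/2$. With $b=(1-\kappa^2)(\lambda/\kappa)^\beta$, we have on $(0,\Theta)$
\begin{equation}\label{ode}
f'^2+\lambda^2f^2+bf^\beta=1,\qquad f''+\lambda^2f=-\tfrac12b\beta f^{\beta-1}.
\end{equation}
In particular $f$ is smooth there. The function
\[
g(\theta)=-\frac1\lambda f(\theta)^\gamma\int_\theta^{\Theta/2}f^{-1-\gamma}\,d\theta'
\]
is smooth on $(0,\Theta)$, is odd about $\Theta/2$, and satisfies
\begin{equation}\label{odeg}
\lambda fg'-(1-\alpha)f'g=1 .
\end{equation}
For $\theta<\Theta/2$, a change of variables gives
\[
\lambda g=-\frac1\gamma-I(\beta,\kappa)\,\xi^\gamma+\xi^\gamma\int_0^\xi\zeta^{-1-\gamma}\bigl(D(\zeta)^{-1/2}-1\bigr)\,d\zeta .
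\]
The middle term vanishes by Lemma \ref{root}. Therefore $g$ is continuous at $0$, and
\begin{equation}\label{edge}
|f''|+|g'|\le C\theta^{\beta-1},\qquad|f'''|+|g''|\le C\theta^{\beta-2}.
\end{equation}
Extend $f$ oddly and $g$ evenly across the multiples of $\Theta$. Both become $2\Theta$-periodic, with $f\in C^1$ and $g$ continuous. In cylindrical coordinates define
\[
\w=r^\alpha\bigl(-f'\,\ee_r+\lambda f\,\ee_\theta\bigr)+r^{1-\alpha}g\,\ee_3,\qquad p=-x_3-\tfrac12r^{2\alpha}.
\]
The field $\w$ is continuous and has the required symmetry. On the axis, $\w=0$ and $\Phi=-x_3$.

We check \eqref{euler} in the sector $0<\theta<\Theta$; the other sectors follow by reflection. The horizontal part of $\w$ is the solenoidal field $\vv=(-\partial_2\psi,\partial_1\psi)$ with $\psi=r^\lambda f$. By \eqref{ode}, $\Delta\psi=-\frac12b\beta\psi^{\beta-1}$ and
\[
(\vv\cdot\nabla)\vv=\tfrac12\nabla|\vv|^2-\Delta\psi\,\nabla\psi=\tfrac12\nabla\bigl(|\vv|^2+b\psi^\beta\bigr)=\tfrac12\nabla r^{2\alpha}.
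\]
By \eqref{odeg}, $\vv\cdot\nabla w_3=1=-\partial_3p$. So \eqref{euler} holds off the mirror planes.

It remains to find the regularity. Let $\varrho$ be the distance to the mirror planes. On bounded sets, \eqref{edge} and $\alpha\le1-\alpha$ give
\[
|\nabla\w|\le Cr^{\alpha-\beta}\varrho^{\beta-1},\qquad|\nabla^2\w|\le Cr^{\alpha-\beta}\varrho^{\beta-2}.
\]
Here $-\frac13<\alpha-\beta<0$ and $\beta>\frac12$. Consequently, on any fixed ball,
\[
\int_{\{\varrho<t\}}|\nabla\w|^2\,dx\le Ct^{2\beta-1},\qquad\int_{\{\varrho>t\}}|\nabla^2\w|^2\,dx\le Ct^{2\beta-3}.
\]
Since $\w$ is continuous, it belongs to $W^{1,2}_\loc(\R^3)$, and \eqref{euler} holds in the sense of distributions. Splitting the ball at $\varrho=2|y|$, we also get
\[
\int|\nabla\w(x+y)-\nabla\w(x)|^2\,dx\le C|y|^{2\beta-1}\qquad(|y|\le1).
\]
Hence $\w\in W^{s,2}_\loc(\R^3)$ for all $s<\beta_n+\frac12$. As $\beta_n>\frac12$ and $\beta_n\to\frac23$, Theorem \ref{example} follows. \qed

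\end{document}
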